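# Optimal detection of a Poisson change-set without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial Poisson process has a higher intensity on an unobservable random upper layer, which is to be detected sequentially. Ivanoff and Merzbach proved that, under two monotonicity conditions, an optimal solution exists and is given by the myopic rule. We show that an optimal solution exists for every prior, all parameter values and every dimension. When the weak hazard is continuous, it is a level set of an isotonic regression and can be approximated, with an explicit error, by a minimum cut. We also replace the two conditions by a sharp criterion. If the change-set is generated by a homogeneous Poisson process, this gives the exact parameter range in which the myopic rule is optimal. In the plane, just outside that range, no first-passage rule for the posterior probability is optimal.

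## 1. Introduction

Let $N$ be a point process on $\mathbf R_+^d$ which, given an unobservable random upper layer $\xi$, is Poisson with intensity $\mu_0$ off $\xi$ and $\mu_1>\mu_0$ on $\xi$. The observer chooses a random lower layer that should match the complement of $\xi$ as closely as possible, as measured by an expected gain. The decision to include a point $t$ may use only the data in the rectangle $[0,t]$.

Ivanoff and Merzbach [8] posed this problem in the plane. They wrote the expected gain as the integral of an observable process $V$. Their main theorem assumes that the weak hazard $\lambda$ of the change-set is decreasing and that
$$q_t=e^{-(\mu_1-\mu_0)t_1t_2}/P(t\notin\xi)$$
is increasing in each coordinate. It concludes that $\{V>0\}$ is a lower layer, so that the *myopic* rule, which stops as soon as $V\le 0$, is optimal. Without these assumptions, even existence was left open. We prove the following.

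- An optimal solution always exists. If the weak hazard is continuous, the optimal solutions are described by one process $W$, and a finite algorithm approximates them (Theorems 4.1 and 4.3).
- If the change can occur arbitrarily near the origin, the conclusion of the theorem of [8] holds if and only if one explicit deterministic function $K^+$ is decreasing. The same function gives a necessary condition for optimality of the myopic rule (Theorem 4.2).
- If $\xi$ is generated by a Poisson process of rate $\gamma$, then, with the costs of Section 2, the myopic rule is optimal if and only if
$$(c_0+k_1\gamma)(\mu_1-\mu_0-\gamma)\le c_1\gamma. \tag{1.1}$$
The sufficient condition in [8] is $\mu_1-\mu_0\le\gamma$. When $d=2$ and (1.1) fails narrowly, no rule that compares the posterior probability with a deterministic boundary is optimal (Theorem 5.2).

On the line, (1.1) with $c_0=0$ and $k_1=1$ is the condition under which Davis [5] solved the Poisson disorder problem. Peskir and Shiryaev [12] solved the remaining cases, always by a threshold for the posterior probability, and Herberts and Jensen [7] gave the martingale treatment on which [8] is based. In the plane, Collingwood [4] treated inhomogeneous Poisson priors of intensity at least $\mu_1-\mu_0$ (see [8], Section 6), and Elktaibi [6] studied the case $\mu_0=0$. The existence theorems of Millet [10] and Nualart [11] concern stopping points rather than sets. Our existence proof applies the theory of $\sigma$-lattices due to Brunk and Johansen [2, 3, 9]. The necessity results come from a perturbation by clusters of points near the origin.

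Section 2 defines the problem and Section 3 collects the tools. The general theorems are proved in Section 4 and applied in Section 5. Section 6 lists what remains open.

## 2. The model

Fix $d\ge1$ and $R=[0,r]^d$, ordered coordinatewise. Put $A_t=[0,t]$, and let $|\cdot|$ denote Lebesgue measure. We write $s\ll t$ if, for each $i$, either $s_i<t_i$ or $s_i=t_i=0$. A function $f$ is *decreasing* if $s\le t$ implies $f_s\ge f_t$, and *increasing* if $-f$ is decreasing. A set $B$, possibly empty, is a *lower layer* if $A_t\subseteq B$ for all $t\in B$.

Let $L$ be a *single line process*: a point process on $(0,\infty)^d$ with pairwise incomparable points, finitely many in each bounded set. Put
$$\xi=\{t:L(A_t)>0\},\qquad p_t=P(t\notin\xi).$$
Given $L$, the process $N$ is Poisson with intensity $\mu_0$ off $\xi$ and $\mu_1$ on $\xi$, where $0<\mu_0<\mu_1$. We write
$$\delta=\mu_1-\mu_0,\qquad a=\mu_1/\mu_0>1.$$
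For constants $c_0,k_1\ge0$, $c_1>0$ and $k_0$, the gain of a lower layer $B$ is
$$Z(B)=k_0+c_0|B\setminus\xi|-c_1|B\cap\xi|+k_1L(B).$$
Let $\mathcal F_t$ be the completed $\sigma$-field generated by the restriction of $N$ to $A_t$.

**Definition 2.1** ([8]). A *stopping set* is a random closed lower layer $\rho\subseteq R$ such that $\{t\in\rho\}\in\mathcal F_t$ for all $t$. An *optimal solution* is a stopping set that maximizes $E[Z(\rho)]$.

Existence requires nothing more. Some of the other results use the following conditions.

**(H)** There is a continuous $\lambda\ge0$, the *weak hazard*, such that $E[L(B)]=\int_B\lambda_tp_t\,dt$ for all Borel $B\subseteq R$.

**(P)** $p_t<1$ whenever all coordinates of $t$ are positive.

Condition (H) follows from the standing assumptions of [8]. Under (H), condition (P) holds whenever $\lambda_0>0$.

## 3. Mathematical preliminaries

The argument has three ingredients.

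- The expected gain is a signed measure on a class of sets closed under countable unions and intersections, so its maximum is attained.
- The sign of $V$ is that of $K-G$, where $K$ is deterministic and $G$ is a nonnegative increasing function of $t$ that depends on the data.
- A cluster of points near the origin makes $G$ nearly constant, at any prescribed level.

### 3.1. The lattice of rules

Let $\mathbf N$ be the space of finite counting measures on $R$, and regard $N$ as a random element of $\mathbf N$. For $D\subseteq\mathbf N\times R$, write $D(\eta)=\{t:(\eta,t)\in D\}$.

**Definition 3.1.** A measurable function on $\mathbf N\times R$ is *adapted* if its value at $(\eta,t)$ depends on $\eta$ only through the restriction of $\eta$ to $A_t$. A set is adapted if its indicator is. A *rule* is an adapted set $S$ such that every $S(\eta)$ is a lower layer.

Countable unions and intersections of rules are rules.

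**Lemma 3.2.** *If $S$ is a rule, then $\overline{S(N)}$ is a stopping set and $|\overline{S(N)}\setminus S(N)|=0$. Every stopping set is almost surely equal to $S(N)$ for some rule $S$.*

*Proof.* For a lower layer $B\subseteq R$,
$$\overline B=\{t\in R:\ s\in B\text{ for all rational }s\ll t\}. \tag{3.1}$$
Hence $\overline{S(N)}$ is a stopping set. In the open orthant, $\overline B\setminus B$ meets each line parallel to $(1,\dots,1)$ at most once, so it is null by Fubini's theorem.

Given a stopping set $\rho$, choose for each rational $s$ a measurable $H_s$ such that $\{s\in\rho\}=\{N|_{A_s}\in H_s\}$ a.s. Let $S(\eta)$ consist of those $t$ for which $\eta|_{A_s}\in H_s$ for all rational $s\ll t$. This is a rule, and $S(N)=\rho$ a.s. by (3.1). ∎

If $k_1E[L(R)]<\infty$, then
$$\nu(D)=E\big[c_0|D(N)\setminus\xi|-c_1|D(N)\cap\xi|+k_1L(D(N))\big]$$
is a finite signed measure on $\mathbf N\times R$. We call a rule *optimal* if it maximizes $\nu$ among rules. Taking closures cannot lower the gain, because it adds a Lebesgue-null set and $k_1\ge0$. Thus, by Lemma 3.2, the closure of an optimal rule is an optimal solution, and every optimal solution comes from an optimal rule.

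The next lemma is the Hahn decomposition for $\sigma$-lattices [3, 9]. We include its short proof.

**Lemma 3.3.** *A finite signed measure $\phi$ on $\mathbf N\times R$ attains its supremum over rules. A rule $S^*$ is a maximizer if and only if*
$$\phi(S\setminus S^*)\le0\le\phi(S^*\setminus S)\quad\text{for every rule }S. \tag{3.2}$$

*Proof.* Let $v$ be the supremum, and put $\Delta(S)=v-\phi(S)\ge0$. Since
$$\Delta(S\cup S')+\Delta(S\cap S')=\Delta(S)+\Delta(S'),$$
$\Delta$ is subadditive under finite unions. By continuity of $\phi$, it is subadditive under countable unions. Choose $S_n$ with $\Delta(S_n)\le2^{-n}$. The rules $T_n=\bigcup_{k\ge n}S_k$ decrease and satisfy $\Delta(T_n)\le2^{1-n}$, so $\Delta(\bigcap_nT_n)=0$.

Comparing a maximizer $S^*$ with $S^*\cup S$ and $S^*\cap S$ gives (3.2). The converse is immediate. ∎

### 3.2. Representation of the expected gain

Assume (H) for the rest of this section. Let $P_0$ be the law on $\mathbf N$ of a Poisson process of rate $\mu_0$. We use it as a reference measure, as is done on the line in [1]. Let $\Pi$ be the product of the law of $N$ and Lebesgue measure on $R$. The law of $N$ is equivalent to $P_0$. For subsets of $\mathbf N\times R$, "null" means $\Pi$-null.

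For fixed $\eta\in\mathbf N$, define, as in [8],
$$Q_t(\eta)=E\big[e^{\delta|A_t\setminus\xi|}a^{\eta(A_t\cap\xi)};\ t\in\xi\big],$$
and let $Q^0_t$ be its value at the empty configuration. Put
$$K_t=(c_0+k_1\lambda_t)\,p_te^{\delta|A_t|}-c_1Q_t^0, \tag{3.3}$$
$$G_t(\eta)=c_1\big(Q_t(\eta)-Q_t^0\big)=c_1E\big[e^{\delta|A_t\setminus\xi|}\big(a^{\eta(A_t\cap\xi)}-1\big)\big]. \tag{3.4}$$

By (H), almost surely no point of $L$ in $R$ shares a coordinate with a given $t$. Dominated convergence then shows that $p$, $Q^0$ and $K$ are continuous. The function $t\mapsto G_t(\eta)$ is nonnegative, increasing and upper semicontinuous, because the bounded integrand in (3.4) is. Since $s\notin\xi$ implies $A_s\cap\xi=\varnothing$, we also have, for $s\le t$,
$$Q^0_t-Q^0_s\ge e^{\delta|A_s|}(p_s-p_t),\qquad 1-p_t\le Q_t^0\le e^{\delta|A_t|}(1-p_t). \tag{3.5}$$

The processes $U$ and $V$ of [8] are
$$U_t=(c_0+k_1\lambda_t)I_{\{t\notin\xi\}}-c_1I_{\{t\in\xi\}},\qquad V_t=\frac{K_t-G_t}{p_te^{\delta|A_t|}+Q_t}.$$
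Both are bounded in absolute value by $b=\max(c_1,\ c_0+k_1\max_R\lambda)$.

**Lemma 3.4.** *For every adapted set $D$,*
$$\nu(D)=E\int_{D(N)}U_t\,dt=\int_DV\,d\Pi=E_0\int_{D(\eta)}e^{-\delta|A_t|}\big(K_t-G_t(\eta)\big)\,dt .$$

*Proof.* Given $L$, the restriction of $N$ to $A_t$ has density $e^{-\delta|A_t\cap\xi|}a^{\eta(A_t\cap\xi)}$ with respect to its law under $P_0$. Therefore
$$\begin{aligned}P(t\in D(N),\,t\notin\xi)&=p_tP_0(t\in D),\\ P(t\in D(N),\,t\in\xi)&=e^{-\delta|A_t|}E_0[Q_t;\,t\in D].\end{aligned} \tag{3.6}$$
If $x$ is a point of $L$, incomparability gives $A_x\cap\xi=\{x\}$. Given $L$, the restriction of $N$ to $A_x$ is then Poisson of rate $\mu_0$. Hence
$$E[L(D(N))]=E\int_RP_0(x\in D)\,L(dx)=\int_RP_0(t\in D)\lambda_tp_t\,dt.$$
Combining this with (3.6) and integrating over $t$ gives all three expressions. ∎

Define the *myopic rule*
$$S_0(\eta)=\{t\in R:\ G_s(\eta)<K_s\text{ for all }s\le t\}.$$
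By lower semicontinuity, $t\in S_0(\eta)$ if and only if the minimum of $K-G(\eta)$ on $A_t$ is positive. Since $K$ is continuous and $G$ is increasing, this minimum equals the infimum over the points $v\wedge t$ with $v$ rational. So $S_0$ is measurable and is a rule. Its closure is the solution proposed in [8]:
$$\hat\rho=\overline{S_0(N)}=\{t\in R:\ V_s>0\text{ for all }s\ll t\}.$$

### 3.3. Clusters near the origin

**Lemma 3.5.** *Assume (H) and (P), and let $m,\varepsilon>0$. There are an integer $n\ge1$ and a cube $C\subseteq(0,\varepsilon]^d\cap R$ of positive volume with the following properties. Put*
$$\Gamma=\{(\eta,t):\eta(A_t)=\eta(A_t\cap C)=n\},\qquad w=(\mu_0|C|)^n/n!.$$

*(a) On $\Gamma$ we have $m\le G\le m+\varepsilon$.*

*(b) $P_0(t\in\Gamma)\le we^{-\mu_0|A_t|}$, with equality if $C\subseteq A_t$.*

*(c) If $B$ is a Borel lower layer on which $K>(m+\varepsilon)/a$, then $S_0\cup(\Gamma\cap(\mathbf N\times B))$ is a rule.*

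*Proof.* The function $F(y)=1-p_{(y,\dots,y)}$ is continuous, vanishes at $0$ and is positive for $y>0$. Choose $0<y_1<\min(\varepsilon,r)$ so small that $\theta=\exp(\delta dy_1r^{d-1})$ satisfies $\theta m<m+\varepsilon$. Choose $n$ with $c_1(a^n-1)F(y_1)>m$. By continuity there are $0<y<y'<y_1$ such that
$$c_1(a^n-1)F(y)=m,\qquad \theta c_1(a^n-1)F(y')\le m+\varepsilon.$$
Let $C=[y,y']^d$.

Suppose that $\eta$ has exactly $k$ points in $A_t$, all in $C$. If $(y,\dots,y)\in\xi$, they all lie in $\xi$. If any of them lies in $\xi$, then $(y',\dots,y')\in\xi$, and so $|A_t\setminus\xi|\le dy_1r^{d-1}$. Thus
$$c_1(a^k-1)F(y)\le G_t(\eta)\le\theta c_1(a^k-1)F(y').$$
For $k=n$ this is (a). For $k<n$ it gives $G_t(\eta)\le(m+\varepsilon)/a$, since $a^k-1\le(a^n-1)/a$.

Part (b) follows from $P_0(t\in\Gamma)=e^{-\mu_0|A_t|}(\mu_0|C\cap A_t|)^n/n!$.

For (c), let $(\eta,t)\in\Gamma$, $t\in B$ and $s\le t$. If $\eta(A_s)=n$, then $(\eta,s)\in\Gamma$ and $s\in B$. Otherwise $G_u(\eta)\le(m+\varepsilon)/a<K_u$ for all $u\le s$, so $s\in S_0(\eta)$. ∎

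## 4. Optimal solution to the sequential detection problem

For a rule $S$, let $\Delta(S)$ be the maximum of $\nu$ over rules minus $\nu(S)$.

**Theorem 4.1.**

*(a) An optimal solution exists for every single line process $L$ and all values of the parameters.*

*(b) Assume (H). Among adapted functions that are decreasing in $t$, there is one, $W$, that minimizes $\int(V-W)^2d\Pi$, and it is unique up to null sets. The rules $\{W>0\}$ and $\{W\ge0\}$ are optimal. For every rule $S$ and every $\alpha>0$,*
$$\Pi(\{W>\alpha\}\setminus S)\le\frac{\Delta(S)}\alpha,\qquad \Pi(S\setminus\{W>-\alpha\})\le\frac{\Delta(S)}\alpha. \tag{4.1}$$
*In particular, every optimal rule lies between $\{W>0\}$ and $\{W\ge0\}$, up to null sets.*

*(c) Assume (H) and (P), and fix all parameters except $c_1$. For all but countably many $c_1$, the optimal rule is unique up to null sets.*

*Proof.* (a) The gain is bounded below. If $k_1E[L(R)]=\infty$, then $R$ has infinite expected gain and is optimal. Otherwise, apply Lemma 3.3 to $\nu$ and take the closure.

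(b) We follow the construction of conditional expectation given a $\sigma$-lattice [2, 9]. Let $\nu_\alpha=\nu-\alpha\Pi$. For each rational $\alpha$, choose a rule $T_\alpha$ maximizing $\nu_\alpha$. Since $|V|\le b$, we may take $T_\alpha=\mathbf N\times R$ for $\alpha\le-b$ and $T_\alpha=\varnothing$ for $\alpha\ge b$. For $\alpha<\beta$, (3.2) gives
$$\nu_\alpha(T_\beta\setminus T_\alpha)\le0\le\nu_\beta(T_\beta\setminus T_\alpha),$$
so $T_\beta\setminus T_\alpha$ is null. Define
$$W_t(\eta)=\sup\{\alpha\in\mathbf Q:(\eta,t)\in T_\alpha\}.$$
This function is adapted and decreasing in $t$, and $|W|\le b$.

For real $\alpha$, the rule $\{W>\alpha\}=\bigcup_{\beta>\alpha}T_\beta$ is, up to a null set, the increasing limit of $T_\beta$ as $\beta\downarrow\alpha$. Passing to the limit in $\nu_\beta(T_\beta)\ge\nu_\beta(S)$ shows that it maximizes $\nu_\alpha$. In the same way, so does $\{W\ge\alpha\}=\bigcap_{\beta<\alpha}\{W>\beta\}$.

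If $Y$ is adapted, decreasing in $t$ and satisfies $|Y|\le b$, then
$$\int(V-Y)^2d\Pi=\int(V+b)^2d\Pi-2\int_{-b}^b\nu_\alpha(\{Y>\alpha\})\,d\alpha .$$
Each $\{Y>\alpha\}$ is a rule, so $Y=W$ minimizes the left side. Truncation at $\pm b$ can only improve a general $Y$. Uniqueness follows from strict convexity.

Finally, apply (3.2) to $\nu_\alpha$ and to $\nu_{-\alpha}$:
$$\alpha\Pi(\{W>\alpha\}\setminus S)\le\nu(S\cup\{W>\alpha\})-\nu(S)\le\Delta(S),$$
$$\alpha\Pi(S\setminus\{W>-\alpha\})\le\nu(S\cap\{W>-\alpha\})-\nu(S)\le\Delta(S).$$

(c) Let $S$ and $S'$ be optimal for $c_1$ and $c_1'>c_1$ respectively, and put $D=S'\setminus S$. By (3.2), the gain of $D$ is at most $0$ for $c_1$ and at least $0$ for $c_1'$. Hence $E|D(N)\cap\xi|=0$. Under (P), $Q_t>0$ in the open orthant, so $D$ is null by (3.6). The sets $\{W=0\}$ for different values of $c_1$ are therefore disjoint up to null sets. Only countably many of them can have positive measure. ∎

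We next determine when the solution has the closed form of [8]. As there, $V$ is called *monotone* if $\{t:V_t>0\}$ is a lower layer. Put $K^+=\max(K,0)$ and
$$\underline K_t=\min_{s\le t}K_s,\qquad \overline K_t=\max_{t\le u\in R}K_u,\qquad B_0=\{\underline K>0\}.$$
Both $\underline K$ and $\overline K$ are continuous and decreasing.

**Theorem 4.2.** *Assume (H).*

*(a) Every optimal rule lies between $S_0$ and $\{G\le\overline K\}$, up to null sets. If $K^+$ is decreasing on $R$, then $V$ is monotone and $\hat\rho$ is optimal.*

*Assume (P) as well.*

*(b) $V$ is almost surely monotone if and only if $K^+$ is decreasing on $R$.*

*(c) If $\hat\rho$ is optimal, then $K$ is decreasing on $B_0$. Consequently, if $\{K>0\}$ is a lower layer, then $\hat\rho$ is optimal if and only if $K^+$ is decreasing on $R$.*

*Proof.* (a) We have $V>0$ on $S_0$, and $V<0$ off the rule $\{G\le\overline K\}$. The first claim follows from (3.2). Since $G\ge0$, we have $\{V>0\}=\{G<K^+\}$. If $K^+$ is decreasing, this set is a rule. It then equals $S_0$, and it is optimal by Lemma 3.4.

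(b) Suppose that $s\le t$ and $K_s^+<K_t^+$. By continuity we may assume that $s$ has positive coordinates. Apply Lemma 3.5 with $K_s^+<m<m+\varepsilon<K_t$ and $[0,\varepsilon]^d\subseteq A_s$. The event $\{(N,t)\in\Gamma\}$ has positive probability, and on it $V_s<0<V_t$.

(c) Suppose that $K$ is not decreasing on $B_0$. Then $K_t>\underline K_t>0$ for some $t$. By continuity there is $m_0>0$ such that
$$I:=\int_{\{\underline K>m_0\}}(K_t-\underline K_t)e^{-\mu_1|A_t|}\,dt>0 .$$
Choose $m_0<m_1<\dots<m_J$ with $m_J>\max\underline K$, with gaps smaller than both $I/r^d$ and $(a-1)m_0$, and with $|\{\underline K=m_j\}|=0$ for $j\ge1$. Then
$$\sum_{j=1}^J\int_{\{m_{j-1}<\underline K<m_j\}}(K_t-m_j)e^{-\mu_1|A_t|}\,dt\ \ge\ I-r^d\max_j(m_j-m_{j-1})>0 .$$
So there are $0<m'<m<am'$ with $|\{\underline K=m\}|=0$ and
$$\int_{\{m'<\underline K<m\}}(K_t-m)e^{-\mu_1|A_t|}\,dt>0. \tag{4.2}$$

Apply Lemma 3.5 with this $m$, with $B=\{\underline K>m'\}$, and with $\varepsilon<am'-m$. Let $S^\varepsilon$ be the rule in part (c) of that lemma. By Lemma 3.4,
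$$\frac{\nu(S^\varepsilon)-\nu(S_0)}{w}=\int_Bg_\varepsilon(t)\,dt,\qquad g_\varepsilon(t)=\frac{e^{-\delta|A_t|}}{w}E_0\big[K_t-G_t;\ t\in\Gamma\setminus S_0\big],$$
and $|g_\varepsilon|\le\max|K|+m+\varepsilon$. Fix $t\in B$ with positive coordinates, and let $\varepsilon\to0$.

If $\underline K_t>m$, then eventually $m+\varepsilon<\underline K_t$. In that case $t\in\Gamma(\eta)$ implies $t\in S_0(\eta)$, so $g_\varepsilon(t)=0$.

If $\underline K_t<m$, there is $s\le t$ with positive coordinates and $K_s<m$. Eventually $C\subseteq A_s$. Then $t\in\Gamma(\eta)$ implies $G_s(\eta)\ge m>K_s$, so $t\notin S_0(\eta)$. Hence $g_\varepsilon(t)\to(K_t-m)e^{-\mu_1|A_t|}$.

By dominated convergence, $\int_Bg_\varepsilon$ tends to the positive number in (4.2). So $S_0$ is not optimal. Neither is $\hat\rho$, which has the same expected gain by Lemmas 3.2 and 3.4.

If $\{K>0\}$ is a lower layer, it equals $B_0$, and then $K$ is decreasing on $B_0$ exactly when $K^+$ is decreasing on $R$. ∎

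Since $K=(c_0+k_1\lambda)/q-c_1Q^0$ and $Q^0$ is increasing, part (a) contains the main theorem of [8].

When the myopic rule fails, the solution can be approximated as follows. Divide $[0,r)^d$ into $n^d$ congruent half-open cubes, called cells. Let $u_C$ be the least corner of a cell $C$, and let $\mathbf k_C(\eta)$ list the counts of $\eta$ in the cells contained in $A_{u_C}$. Consider the finitely many pairs $(C,\mathbf k)$ with total count at most $M$, and give each the weight
$$E\Big[I_{\{\mathbf k_C(N)=\mathbf k\}}\int_CU_t\,dt\Big].$$
A family of pairs is *closed* if, together with $(C,\mathbf k)$, it contains every $(C',\mathbf k')$ such that $u_{C'}\le u_C$ and $\mathbf k'$ is the corresponding sublist of $\mathbf k$.

A closed family defines a rule, which includes the cell $C$ when $(C,\mathbf k_C(\eta))$ is in the family. The $\nu$-measure of this rule is the total weight of the family. Finding a closed family of maximal weight is a minimum cut problem (Picard [13]). Let $S_{n,M}$ be the resulting rule.

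**Theorem 4.3.** *Under (H),*
$$\Delta(S_{n,M})\le br^d\Big(\frac{d(1+\mu_1r^d)}{n}+P(N(R)>M)\Big).$$
*If the optimal rule is unique up to null sets, then $S_{n,M}$ converges to it in $\Pi$-measure as $n,M\to\infty$.*

*Proof.* Say that a set *cuts* a cell if it contains some but not all of the cell. The cells form at most $dn^{d-1}$ chains in the direction $(1,\dots,1)$, and a lower layer cuts at most one cell in each chain. So the cells cut by a lower layer, or by $\xi$, have total volume at most $dr^d/n$.

Let $S$ be optimal, and let $S'(\eta)$ be the union of the cells with $u_C\in S(\eta)$. Then $S'$ is a rule and $\nu(S')\ge\nu(S)-bdr^d/n$.

Obtain $\tilde N$ from $N$ by moving each point independently to a uniform position in its cell. Given $L$, the intensity of $N$ is constant on every cell not cut by $\xi$. The law of $(L,\tilde N)$ is therefore unchanged if we move only the points in cells cut by $\xi$. In this coupling $P(\tilde N\ne N)\le\mu_1dr^d/n$, so
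$$E\int_{S'(\tilde N)}U_t\,dt\ge\nu(S')-br^d\cdot\mu_1dr^d/n .$$

The probability $y_C=P(u_C\in S(\tilde N)\mid N,L)$ is a function of $\mathbf k_C(N)$, and $y_{C'}\ge y_C$ when $u_{C'}\le u_C$. For $0<\alpha<1$, the union $S^\alpha$ of the cells with $y_C>\alpha$ is thus a rule, and
$$\int_0^1\nu(S^\alpha)\,d\alpha=E\int_{S'(\tilde N)}U_t\,dt.$$
Choose $\alpha$ for which $\nu(S^\alpha)$ is at least this average, and delete the cells for which $\mathbf k_C$ has total count greater than $M$. This costs at most $br^dP(N(R)>M)$ and leaves a rule defined by a closed family. The bound follows, and (4.1) gives the convergence. ∎

**Comment 4.4.** On the whole orthant the expected gain can be infinite, but there is still a solution that cannot be improved. Assume (H) on each $R_n=[0,n]^d$, and let $T_n$ be optimal on $R_n$. For $k\le n$, (3.2) on $R_k$ gives $\nu(T_k\setminus T_n)\ge0$, so $T_k\cup T_n$ is optimal on $R_n$. We may therefore take the $T_n$ increasing. Let $\rho^*$ be the closure of $\bigcup_nT_n(N)$.

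Let $\rho$ be any stopping set in the orthant with $E\int_{\rho\triangle\rho^*}|V_t|\,dt<\infty$. By (3.2), $\nu(T_n\setminus\rho)\ge0\ge\nu((\rho\cap R_k)\setminus T_n)$ for $k\le n$. Letting $n\to\infty$ and then $k\to\infty$ gives
$$E\int_{\rho^*\setminus\rho}V_t\,dt\ \ge\ 0\ \ge\ E\int_{\rho\setminus\rho^*}V_t\,dt .$$

## 5. Examples

We first record a test that avoids computing $Q^0$. Put $h=(c_0+k_1\lambda)p$. If $h$ and $p$ are continuously differentiable and
$$\partial_ih+\delta h\prod_{j\ne i}t_j+c_1\partial_ip\le0\quad\text{on }R,\qquad i=1,\dots,d, \tag{5.1}$$
then $K$ is decreasing. Indeed, by (3.5), the upper right derivative of the continuous function $K$ in direction $i$ is at most $e^{\delta|A_t|}$ times the left side of (5.1).

**Example 5.1 (First line of a Poisson process).** Let $L$ consist of the minimal points of a Poisson process of rate $\gamma>0$. With $z=|A_t|$, we have $p_t=e^{-\gamma z}$, and $\lambda\equiv\gamma$ by the Mecke formula. Put
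$$c=c_0+k_1\gamma,\qquad \kappa=c(\delta-\gamma)-c_1\gamma.$$
The left side of (5.1) is $\kappa p_t\prod_{j\ne i}t_j$, so $\hat\rho$ is optimal if $\kappa\le0$.

If $\kappa>0$, then $c>0$ and $\delta>\gamma$, and (3.5) gives
$$K_t=c+\kappa z+O(z^2). \tag{5.2}$$
So $K$ is positive and not decreasing near the origin, and Theorem 4.2(c) applies.

Thus, *for every $d$ and $r$, the myopic rule is optimal if and only if (1.1) holds.*

The solution on the line [12] suggests that, when (1.1) fails, it should be enough to move the threshold. This is false in the plane, even for thresholds that vary with $t$. By (3.6), the posterior probability of $\{s\in\xi\}$ is
$$\pi_s=Q_s/(p_se^{\delta|A_s|}+Q_s),$$
which for fixed $s$ is an increasing function of $G_s$.

**Theorem 5.2.** *In Example 5.1, let $d=2$ and suppose that $\kappa':=\kappa e^{(\delta-\gamma)r^2}$ satisfies $0<\kappa'<c\delta/2$. Then there is no deterministic function $\beta$ for which*
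$$\{t\in R:\ \pi_s<\beta_s\text{ for all }s\ll t\}$$
*is an optimal solution.*

*Proof.* Suppose that such a set $S(\eta)$ is optimal. By Lemma 3.2 it agrees with a rule for almost every $\eta$. It has the following property:
$$\text{if }t\notin S(\eta')\text{ and }G_s(\eta')\le G_s(\eta)\text{ for all }s\le t,\text{ then }t\notin S(\eta). \tag{5.3}$$
We show that $S$ must stop after a certain cluster near $(r,0)$. By (5.3) it then also stops after a cluster near the origin, where continuing is better.

Integrating the first inequality in (3.5) gives $Q^0_t\ge\gamma\int_0^ze^{(\delta-\gamma)y}dy$. Hence
$$K_t\le c+\kappa'z,\qquad E\big[e^{\delta|A_t\setminus\xi|}\big]=e^{(\delta-\gamma)z}+Q_t^0\ge1+\delta z. \tag{5.4}$$

Fix $x_1<r$ with $\kappa'r<c\delta x_1/2$. By (5.2) there is $z_0>0$ such that $K>c$ for $0<z\le z_0$. Let $B=\{t\in R:z\le z_0\}$. Fix $v\in(x_1,r)\times(0,r)$ with $v_1v_2<z_0$, and put
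$$I=\int_{B\cap\{t\ge v\}}(K_t-c)e^{-\mu_1z}\,dt>0.$$
Choose $c<\ell<m<ac$ with $(m-c)r^2<I$.

*Step 1: a cluster near $(x_1,0)$.* For a large integer $j$, define $x=(x_1,x_2)$ by $c_1(a^j-1)(1-p_x)=\ell$. Then $x_2\to0$ as $j\to\infty$.

Let $\sigma$ be the least abscissa of a point of the rate-$\gamma$ process with ordinate at most $x_2$. It is exponential with rate $\gamma x_2$, and $\{x\in\xi\}=\{\sigma\le x_1\}$. Let $u\ge x$. Given $\sigma\le x_1$, that process is still Poisson in $[0,\sigma)\times(x_2,u_2]$ and has no point below this rectangle. By (5.4),
$$E\big[e^{\delta|A_u\setminus\xi|}\mid\sigma\big]\ge1+\delta\sigma(u_2-x_2)\quad\text{on }\{\sigma\le x_1\}.$$
Let $D=\{(\eta,u):u\ge x,\ \eta([x,u])\ge j\}$. Since $E[\sigma\mid\sigma\le x_1]\to x_1/2$, for large $j$ and all $(\eta,u)\in D$ we have
$$\begin{aligned}G_u(\eta)&\ge\ell\big(1+\delta(u_2-x_2)E[\sigma\mid\sigma\le x_1]\big)\\&\ge\ell+\kappa'r(u_2-x_2)>c+\kappa'ru_2\ge K_u .\end{aligned}$$
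So $V<0$ on $D$. The complement of $D$ is a rule, so $S\cap D$ is null by (3.2).

Take $j$ so large that also $x_2<v_2$ and $\ell e^{\delta|A_x|}<m$. Choose $y$ with $x\ll y\le v$ and
$$c_1(a^j-1)(1-p_y)e^{\delta|A_y|}<m.$$
The pairs $(\eta,u)\in D$ with $u\le y$ and $\eta(R)=j$ form a non-null set. Hence there is a configuration $\eta'$, consisting of $j$ points of $[x,y]$, such that $y\notin S(\eta')$. For $s\le y$ we have $G_s(\eta')<m$, and $G_s(\eta')=0$ unless $s\ge x$.

*Step 2: a cluster near the origin.* Apply Lemma 3.5 at level $m$, with $\varepsilon$ so small that
$$[0,\varepsilon]^2\subseteq A_x,\qquad m+\varepsilon<ac,\qquad (m+\varepsilon-c)r^2<I.$$
If $(\eta,t)\in\Gamma$ and $t\ge v$, then $G_s(\eta)\ge m$ for $x\le s\le y$. By (5.3), $y\notin S(\eta)$, and so $t\notin S(\eta)$.

The set $S'=S_0\cup(\Gamma\cap(\mathbf N\times B))$ is a rule, and $S_0\setminus S$ is null by Theorem 4.2(a). On $\Gamma\cap(\mathbf N\times B)$ we have $K\ge c$ and $K-G\ge(K-c)-(m+\varepsilon-c)$. Lemmas 3.4 and 3.5(b) now give
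$$\nu(S'\setminus S)\ge w\big(I-(m+\varepsilon-c)r^2\big)>0,$$
which contradicts (3.2). ∎

**Example 5.3 (The single jump process).** Let $d=2$, and let $L$ have one point, whose coordinates are independent exponentials of rate $\gamma$. For $\delta=1<\gamma$, optimality of $\hat\rho$ is proved in [8] when $r\le(\ln\gamma)/\gamma$.

With $x=\gamma t_1$ and $y=\gamma t_2$, condition (5.1) for $i=1$ becomes
$$\delta y\big[c_0(e^x+e^y-1)+k_1\gamma^2\big]\le(c_0+c_1)\gamma^2(e^y-1)+k_1\gamma^4, \tag{5.5}$$
and the case $i=2$ is symmetric. Also, by (3.5),
$$K_t=c_0+k_1\gamma^2e^{-\gamma t_1}+t_2\,g(t_1)+O(t_2^2),$$
where
$$g(u)=\delta u(c_0+k_1\gamma^2e^{-\gamma u})-(c_0+c_1)\gamma(1-e^{-\gamma u})-k_1\gamma^3e^{-\gamma u}.$$
If $c_0+k_1>0$, a strip along the horizontal axis lies in $B_0$. By Theorem 4.2(c), optimality of $\hat\rho$ then forces $g\le0$ on $[0,r]$. If $k_1=0$, it also forces $g$ to be decreasing there. This has three consequences.

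(i) *If $c_0>0$, the myopic rule is not optimal for large $r$*, because $g(u)\to\infty$.

(ii) *If $c_0=0<k_1$, it is optimal if and only if*
$$\delta k_1y\le c_1(e^y-1)+k_1\gamma^2\quad\text{for }0\le y\le\gamma r.$$
Both (5.5) and $g\le0$ reduce to this inequality. It holds for every $r$ when $\delta k_1\le c_1$.

(iii) *If $k_1=0<c_0$ and $\Theta:=(c_0+c_1)\gamma^2/(c_0\delta)\ge e$, it is optimal if and only if $r\le(\ln\Theta)/\gamma$.*

Necessity in (iii) is the condition $g'(r)\le0$. For sufficiency, put $X=\ln\Theta\ge1$. By (5.5) it is enough that
$$y+e^Xy/(e^y-1)\le e^X\quad\text{for }0<y\le X.$$
The left side is convex in $y$ and tends to $e^X$ as $y\to0$. At $y=X$ it equals $2X+X/(e^X-1)\le2X+0.6\le e^X$.

**Example 5.4 (Two provisos that cannot be dropped).** Let $d=2$, $c_0=0$ and $c_1=k_1=1$. Let $L$ have one point, with a density $f$ that is continuous on $R$ and satisfies $f_0>0$ and $\int_Rf<1$. Then (H) and (P) hold, and
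$$e^{-\delta|A_t|}K_t=f_t-(Tf)_t,\qquad (Tf)_t=\int_{A_t}e^{-\delta|[u,t]|}f_u\,du .$$

(i) *Uniqueness can fail.* The operator $T$ is positive, and $\|T^j\|\le r^{2j}/(j!)^2$ in the supremum norm. By the Neumann series, any continuous $K\ge0$ with $K_0>0$ arises in this way, up to a small constant factor. Take $K$ decreasing and zero near $(r,r)$. The rules $\{G<K\}$ and $\{G\le K\}$ are both optimal, and they differ on the non-null set $\{K_t=0,\ \eta(A_t)=0\}$.

(ii) *The myopic rule can be optimal although $K^+$ is not decreasing.* Take $r=2$, $\delta=0.01$ and $f\equiv0.1$ on $R$. By (5.1), $K$ is decreasing. Moreover $f-Tf\le-0.1$ on the square $H=[1.5,1.75]^2$.

Now raise $f$ continuously on $H'=(1.9,2]^2$, keeping $f\le0.5$, with equality at $(2,2)$. Then $K$ is unchanged off $H'$ and positive at $(2,2)$. Off $S_0$, the process $V$ can be positive only in $H'$. A lower layer that meets $H'$ contains $u=(1.9,1.9)$, and one that contains $u$ contains $H$. By Lemma 3.4, every rule $S$ satisfies
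$$\nu(S\setminus S_0)\le\big(0.5\,|H'|-0.1\,|H|\big)P_0(u\in S)\le0.$$
Since also $\nu(S_0\setminus S)\ge0$, the rule $S_0$ is optimal by (3.2).

## 6. Conclusion

Monotonicity plays no role in the existence of an optimal solution. It matters only for whether the solution has the myopic form. The following questions remain.

- *An explicit solution.* Outside the myopic range we characterize and approximate the solution, but we have no closed formula for it. Theorem 5.2 rules out the natural candidate on an open set of parameters. We do not know whether its conclusion holds whenever $d\ge2$ and (1.1) fails.
- *The remaining priors.* Theorem 4.2 does not decide whether $\hat\rho$ is optimal when $K$ is decreasing on $B_0$ and becomes positive again elsewhere. In Example 5.4(ii) the answer comes from comparing the sizes of the loss and of the later gain.
- *Uniqueness.* We do not know whether exceptional values of $c_1$ in Theorem 4.1(c) occur for the first line of a Poisson process.
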